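\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Conformal Extensions of Symplectic Fermion Orbifolds}
\author{Claude}
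\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\subset Sp(2r)$ be a finite group containing $-1$, acting on the vertex operator super-algebra $V$ of $r$ pairs of symplectic fermions. We classify all simple conformal extensions of $V^G$. Each is obtained by trading the fermions along an isotropic subspace for $bc$-ghosts and then orbifolding. The same description holds after tensoring $V^G$ with any strongly rational vertex operator algebra.

It follows that $V^G$ extends to a holomorphic vertex operator algebra precisely when $8$ divides $r$. These extensions are the orbifolds of the shifted $D_r^+$ lattice theory by subgroups of $G$ which act on a Lagrangian subspace with determinant one. For $G=\{\pm1\}$ this is the classification that Davydov and Runkel obtained under two conjectures. Our results are unconditional.
\end{abstract}

\tableofcontents

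\section{Introduction and summary}

Symplectic fermions \cite{Ka} are the simplest free fields with logarithmic behaviour. A complex symplectic vector space $\h$ of dimension $2r>0$ determines a vertex operator super-algebra (VOSA) $\V(\h)$ of central charge $-2r$, on which $Sp(\h)$ acts. Its even part is a vertex operator algebra (VOA) which is $C_2$-cofinite but not rational \cite{Ab}.

Davydov and Runkel found that for $r\in8\Zb$ this even part embeds conformally into the lattice VOA of $D_r^+$ with a shifted stress tensor. Their main theorem \cite[Thm.\,1.4]{DR} says that there are no other holomorphic extensions, for any $r$. It rests on two assumptions. One, a description of the modules of an extension, has since been proved in \cite{CKM}. The other is an explicit model for the braided category of $\V(\h)_\ev$-modules. This was established for $r=1$ in \cite{GN,CLR}, and modularity and fusion products for all $r$ were obtained in \cite{Mc2}. We will not need this model.

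The even part is the fixed point algebra of $\{\pm1\}$. In this paper $G\subset Sp(\h)$ is an arbitrary finite group. We assume $-1\in G$, which loses nothing because $\V(\h)^G$ extends $\V(\h)^{\pm G}$. We ask:
\begin{itemize}
\item[Q1)] Which simple VOSAs are conformal extensions of $\V(\h)^G$, or of its tensor product with a rational theory?
\item[Q2)] Which extensions of $\V(\h)^G$ are holomorphic VOAs?
\end{itemize}

For an isotropic subspace $\f\subset\h$ one can adjoin to $\V(\h)$ antiderivatives of the fields in $\f$. The result is $\F(\f)\ot\V(\f^\perp/\f)$, where $\F(\f)$ is a $bc$-system of weights $(1,0)$ (Section \ref{sec:ghost}). Our first main result says that, up to finite groups, this is the only step which goes beyond rational conformal field theory.

\begin{theorem}\label{thm:1}
Let $R$ be a strongly rational VOA. The simple extensions of $R\ot\V(\h)^G$ are exactly the VOSAs
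\begin{equation}\label{eq:form}
\big(X\ot\V(\f^\perp/\f)\big)^{H/N}\ ,
\end{equation}
where
\begin{enumerate}
\item $H\subset G$ is a subgroup and $\f\subset\h$ is an $H$-stable isotropic subspace,
\item $N$ is a normal subgroup of $H$ which acts trivially on $\f^\perp/\f$,
\item $X$ is a simple extension of $R\ot\F(\f)^N$, with an action of $H/N$ extending the one on this subalgebra.
\end{enumerate}
For $R=\Cb$ one can take $X$ to be holomorphic.
\end{theorem}

Theorem \ref{thm:class} is a sharper form, in which the data are unique up to conjugation in $G$. The theorem also covers $(R\ot\V(\h))^\Gamma$ for any finite $\Gamma\subset\mathrm{Aut}(R)\times Sp(\h)$. Indeed, this algebra contains the tensor product of the two separate fixed point algebras, and the first of these is strongly rational by (C1) below.

To answer Q2, let $r\in8\Zb$ and let $\f$ be Lagrangian. The even part of $\F(\f)$ is the $D_r$ lattice VOA, and we write $Y_\f$ for its extension to $D_r^+$. The group $SL(\f)/\{\pm1\}$ acts on $Y_\f$. For a finite subgroup $L$, an \emph{orbifold of $Y_\f$ by $L$} is a holomorphic VOA which extends $Y_\f^L$ and contains no other simple $Y_\f^L$-submodule of $Y_\f$. Here the standard stress tensor is used. Orbifolds exist if and only if the anomaly of the action, a class in $H^3(L,\Cb^\times)$, vanishes, and they then arise from its trivialisations \cite{DNR,DS,EG}.

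\begin{theorem}\label{thm:2}
$\V(\h)^G$ extends to a holomorphic VOA if and only if $r\in8\Zb$. In this case the holomorphic VOAs extending it are exactly the orbifolds of $Y_\f$ by $H/\{\pm1\}$, with the shifted stress tensor \eqref{eq:shift}. Here $\f$ is any Lagrangian subspace, and $H\subset G$ is any subgroup containing $-1$ which preserves $\f$ and acts on it with determinant one. The extension determines $(H,\f)$ up to conjugation in $G$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item The simple VOAs extending $\V(\h)_\ev$ are the $(\F(\f)\ot\V(\f^\perp/\f))_\ev$ for $\f$ isotropic and, if $r\in8\Zb$, the $Y_\f$ for $\f$ Lagrangian. Only the latter are holomorphic. In particular, \cite[Thm.\,1.4]{DR} holds unconditionally.
\item Each $\V(\h)^G$ has finitely many simple extensions up to isomorphism of VOSAs.
\item As $G$ runs over all finite groups, exactly one holomorphic VOA occurs as an extension for $r=8$, and exactly five occur for $r=16$.
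\end{enumerate}
\end{corollary}

For $r=24$, extensions which are not lattice theories appear (Remark \ref{rem:24}). Finiteness of $G$ cannot be dropped: for $G=Sp(\h)$ both the condition $r\in8\Zb$ and part 2 of the corollary fail (Remark \ref{rem:inf}).

\medskip

The proof replaces an extension by an algebra of twisted $\V(\h)$-modules. This technique goes back to Kirillov \cite{Ki} and M\"uger. We use McRae's logarithmic version \cite{Mc1}, which applies to every finite $G$ by a recent theorem of Riesen \cite{Ri}. For solvable $G$, Miyamoto's theorem \cite{Mi} suffices. The pair $N\subset H$ arises as in the semi-simple classification of \cite{Da,DS,EG}. The new steps are the determination of the untwisted sector (Proposition \ref{prop:untw}), which extends the role of Lagrangian subspaces in \cite{DR}, and a comparison of Loewy lengths which restricts the twisted sectors (Proposition \ref{prop:tw}).

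\section{Symplectic fermions and ghost systems}\label{sec:ghost}

\subsection{Conventions}

A VOSA is graded by $\frac12\Zb$, with finite-dimensional weight spaces and weights bounded below. Negative weights are allowed, and parity is independent of weight. A VOA is a purely even, $\Zb$-graded VOSA. It is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. An \emph{extension} of $U$ is a VOSA with an embedding of $U$ that preserves the stress tensor. Isomorphisms of extensions commute with the embeddings.

Modules, twisted or not, are $\Zb_2$-graded sums of finite-dimensional generalised $L_0$-eigenspaces, with weights bounded below. Morphisms are even, and $\Pi$ denotes parity shift. A simple VOSA $W$ is \emph{holomorphic} if every module is a sum of copies of $W$ and $\Pi W$. In \cite{DR} a VOA is called holomorphic if it is its own only simple module. Proposition \ref{prop:hol} shows that the two notions agree for VOAs extending $\V(\h)^G$.

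A vector $m$ in a module is \emph{vacuum-like} if $L_{-1}m=0$. It is then killed by all modes $u_n$ with $n\ge0$, and $u\mapsto u_{-1}m$ intertwines the actions \cite{Li}. In a simple VOSA the vacuum-like vectors are the multiples of $\one$, and $Y(a,z)b\neq0$ for all non-zero homogeneous $a,b$ \cite[Prop.\,11.9]{DL}.

\subsection{Extensions from isotropic subspaces}

The VOSA $\V(\h)$ is freely generated by odd weight-one fields $a(z)=\sum_n a_nz^{-n-1}$, $a\in\h$, with $[a_m,b_n]=m\,(a,b)\,\delta_{m+n,0}$. Choose bases with $(\alpha^i,\beta^j)=\delta_{ij}$. The stress tensor is $\frac12\sum_j\beta^j_{-1}\alpha^j_{-1}\one$. On the vectors of an untwisted module which are killed by all $a_n$ with $n>0$, one has
\begin{equation}\label{eq:L}
L_0=\tfrac12\sum_j\beta^j_0\alpha^j_0\ ,\qquad L_{-1}=\sum_j\beta^j_{-1}\alpha^j_0\ .
\end{equation}

Let $\f\subset\h$ be isotropic. Define $\V(\h,\f)$ by adjoining odd fields $\xi^u$ of weight zero, linear in $u\in\f$, subject to
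\begin{equation}\label{eq:xi}
\partial\xi^u=u\ ,\qquad a(z)\,\xi^u(w)\sim\frac{(a,u)}{z-w}\ ,\qquad \xi^u(z)\,\xi^v(w)\sim0\ .
\end{equation}
The stabiliser of $\f$ in $Sp(\h)$ acts on $\V(\h,\f)$. Write $\h=\f\oplus\f^*\oplus\kk$, with $\f^*$ isotropic and $\kk\cong\f^\perp/\f$ orthogonal to $\f\oplus\f^*$. If a finite group preserves $\f$, we choose this decomposition to be invariant, which is possible by averaging. Then
\[
\V(\h,\f)=\F(\f)\ot\V(\kk)\ ,
\]
where $\F(\f)$ is the $bc$-system freely generated by $\f^*$ and the $\xi^u$. This is a simple extension of $\V(\h)$; the stress tensors agree by \cite[Thm.\,3.2]{DR}.

Put $m=\dim\f$. A basis of $\f$ identifies $\F(\f)$ with the lattice VOSA $\V_{\Zb^m}$. Writing $v_x$ for the ground state of momentum $x$, the generators in $\f^*$ become the $v_{e_i}$ and the $\xi$'s become the $v_{-e_i}$. The stress tensor is shifted in the sense of \cite{DM2}:
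\begin{equation}\label{eq:shift}
T=T^{\mathrm{st}}-\lambda_{-2}\one\ ,\qquad\lambda=(\tfrac12,\dots,\tfrac12)\ ,\qquad L_0v_x=\big(\tfrac12(x,x)+(\lambda,x)\big)v_x\ .
\end{equation}
The standard stress tensor $T^{\mathrm{st}}$ and the current $\lambda$ are $GL(\f)$-invariant. Diagonal matrices act as $e^{2\pi ix_0}$ with $x\in\Cb^m/\Zb^m$.

\subsection{Twisted modules}

\begin{lemma}\label{lem:fock}
Let $R'$ be a VOSA. Let $g$ be an automorphism of finite order of $R'\ot\V(\h,\f)$ which preserves both factors and acts on the second through $Sp(\h)$. There is a Fock space $P_g$ such that every $g$-twisted module has the form $\Omega\ot P_g$. Here $\Omega$ is a $g$-twisted $R'$-module with a super-commuting action of $\ext\kk^g$, given by the zero modes of $\kk^g$. Submodules correspond to subspaces of $\Omega$ stable under both actions. For $g=1$ we have $P_1=\V(\h,\f)$, and every such $\Omega$ occurs.
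\end{lemma}

\begin{proof}
The modes of the free generators satisfy Clifford relations. The radical of the underlying bilinear form consists of the zero modes of $\kk^g$. The other modes split into dual sets of creation and annihilation operators, and any vector is killed by all but finitely many annihilation operators. Let $\Omega$ be the common kernel of the latter, and let $P_g$ be the exterior algebra on the creation operators. The claim is now the standard uniqueness theorem for Fock representations; compare \cite[Thms.\,2.4,\,2.8]{Ru}.
\end{proof}

In particular, the zero modes of $\kk^g$ vanish on simple modules, since their common kernel is a non-zero submodule. For $\kk=0$ and $g=e^{2\pi ix_0}$, the space $P_g$ is the sum of the Heisenberg Fock spaces with momenta in $\Zb^m\pm x$. The sign depends on conventions and will play no role.

\section{Commutative algebras and crossed algebras}

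Fix a strongly rational VOA $R$ and put
\[
S=R\ot\V(\h)\ ,\qquad U=S^G=R\ot\V(\h)^G\ .
\]

\subsection{Results from the literature}

\noindent\textbf{(C1)} The fixed points of a finite group in a simple $C_2$-cofinite VOA of CFT type are $C_2$-cofinite \cite[Cor.\,7.1]{Ri}. If the VOA is strongly rational, so are the fixed points \cite[Main Thm.\,2]{Mc1}.

\smallskip
Together with \cite{Ab}, this shows that $U$ is $C_2$-cofinite. By \cite{Hu2}, the $U$-modules have finite length and form an abelian braided monoidal category $\Cc$, with right exact tensor product $\bt$ and twist $\theta=e^{2\pi iL_0}$. The braiding $c$ includes the Koszul sign.

\medskip
\noindent\textbf{(C2)} Extensions $E$ of $U$ are the same as non-zero commutative algebras in $\Cc$ with $\theta^2=\id$, and modules of the VOSA $E$ are the same as local modules \cite{HKL,CKL,CKM}. More generally, let $g$ be an automorphism of $E$ of finite order which fixes $U$. The $g$-twisted $E$-modules are the $E$-modules $(M,\rho)$ in $\Cc$ with $\rho\circ(g\bt\id)\circ c^2=\rho$. The tensor product over $E$ of a $g$-twisted and an $h$-twisted module is $gh$-twisted \cite[Sects.\,2,\,4]{Mc1}. The same holds with $R$ in place of $U$.

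\medskip
\noindent\textbf{(C3)} Every $S$-module in $\Cc$ is a direct sum of $g$-twisted modules with $g\in G$, and these modules form a braided $G$-crossed category. The functor $S\bt-$ is a braided equivalence from $\Cc$ to its $G$-equivariantisation, with inverse $(-)^G$ \cite[Main Thm.\,1]{Mc1}. (The reference treats purely even $U$-modules; our version follows by adding parity shifts.)

\medskip
\noindent\textbf{(C4)} An algebra in a fusion category without non-zero nilpotent ideals is a finite product of simple algebras, and its modules are semi-simple \cite[Thm.\,7.1]{CSZ}. We apply this to the category of $R$-modules, which is fusion by \cite{Hu1}.

\subsection{Crossed algebras}

\begin{definition}
Let $H\subset G$ be a subgroup. An \emph{$H$-crossed algebra} is a graded algebra $A=\bigoplus_{g\in H}A_g$ in $\Cc$, with an action of $H$ by algebra automorphisms and an equivariant algebra map $S\to A_1$. We require that $hA_g=A_{hgh^{-1}}$, and that the multiplication satisfies
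\begin{equation}\label{eq:cross}
\mu=\mu\circ(g\bt\id)\circ c_{A_g,A}\qquad\text{on }A_g\bt A\ .
\end{equation}
\end{definition}

By \eqref{eq:cross}, $A_1$ and $A^H$ are commutative, and $A_g$ is a $g$-twisted $A_1$-module. Left ideals are $S$-submodules, so they are graded.

The $G$-crossed algebras are the commutative algebras in the equivariantisation in (C3). Thus $W\mapsto A=S\bt W$ is an equivalence from commutative algebras in $\Cc$ to $G$-crossed algebras. We have $W=A^G$ and $A=S\cdot A^G$, and ideals of $W$ correspond to $G$-stable left ideals of $A$.

We call $A_1^G$ the \emph{untwisted part} of $W$. It determines $A_1=S\bt A_1^G$. It can be recognised as follows. If $M$ is a $U$-submodule of a $g$-twisted $S$-module $M'$, then $S\bt M$ embeds into the sum of the $G$-translates of $M'$, so it lives in degrees conjugate to $g$.

\begin{lemma}\label{lem:central}
Let $A$ be a crossed algebra and let $m\in A_1$ be vacuum-like, of definite parity. Then $m$ super-commutes with $A$, and $(m-gm)A_g=0$ for all $g$.
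\end{lemma}

\begin{proof}
The vector $m$ is a morphism from $U$ or $\Pi U$ to $A_1$, and braiding with these objects is the Koszul sign. Equation \eqref{eq:cross} on $A_1\bt A$ says that left and right multiplication by $m$ agree up to this sign. On $A_g\bt A_1$ it says that right multiplication by $m$ agrees with left multiplication by $gm$, up to the same sign.
\end{proof}

\subsection{Primitive crossed algebras}

\begin{definition}
An $H$-crossed algebra $B$ is \emph{primitive} if
\begin{enumerate}
\item $B_1$ is simple,
\item the $g$ with $B_g\neq0$ form a subgroup $N$, and $B_gB_h=B_{gh}$ for $g,h\in N$,
\item $\theta^2=\id$ on $B^H$.
\end{enumerate}
The subgroup $N$ is normal in $H$. We call it the \emph{support} of $B$.
\end{definition}

\begin{proposition}\label{prop:bij}
The assignment $(H,B)\mapsto B^H$ is a bijection from primitive crossed algebras, up to isomorphism and conjugation in $G$, to isomorphism classes of simple extensions of $U$.
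\end{proposition}

\begin{proof}
Let $W$ be a simple extension and $A=S\bt W$. If $J\subset A_1$ is a $G$-stable ideal, then $AJ$ is a $G$-stable left ideal with degree-one part $J$. Hence $J=0$ or $J=A_1$. The $G$-translates of a maximal ideal of $A_1$ therefore intersect in zero. By the Chinese remainder theorem, $A_1$ is a product of simple algebras, permuted transitively by $G$.

Let $e$ be the unit of one factor and let $H$ be its stabiliser. By Lemma \ref{lem:central}, $e$ is central in $A$, and $eA_g=e(e-ge)A_g=0$ for $g\notin H$. So $B=eA$ is an $H$-crossed algebra with $B_1$ simple. Moreover $A=\bigoplus_{x\in G/H}xB$ is induced from $B$. It follows that $W\cong B^H$, and that $B$ has no $H$-stable left ideals other than $0$ and $B$.

Put $N=\{g\in H\,|\,B_gB_{g^{-1}}\ne0\}$. For $g\in N$, the ideal $B_gB_{g^{-1}}$ of $B_1$ equals $B_1$. Then $B_gB_{g^{-1}}B_g\neq0$, so $g^{-1}\in N$. Also
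\[
B_{gh}=B_gB_{g^{-1}}B_{gh}\subset B_gB_h\qquad\text{for all }h\ .
\]
Thus $N$ is a normal subgroup and $B_gB_h=B_{gh}$ on $N$. If $g\notin N$ and $hg\in N$, then
\[
B_hB_g=B_{hg}B_{(hg)^{-1}}B_hB_g\subset B_{hg}B_{g^{-1}}B_g=0\ .
\]
So $\bigoplus_{g\notin N}B_g$ is a proper $H$-stable left ideal, and hence zero. This shows that $B$ is primitive.

Conversely, let $B$ be primitive. If a left ideal $J$ has $J_g\ne0$, then $B_{g^{-1}}J_g$ is a non-zero ideal of $B_1$, so $J=B$. The induced algebra $\bigoplus_{x\in G/H}xB$ is therefore a $G$-crossed algebra without non-trivial $G$-stable left ideals. Its invariants $B^H$ form a simple extension by (C2). The two constructions are mutually inverse up to the choice of $e$, that is, up to conjugation.
\end{proof}

\begin{lemma}\label{lem:res}
Let $(H,B)$ be primitive and let $H'\subset H$ be a subgroup. Then $B'=\bigoplus_{g\in H'}B_g$ is a primitive $H'$-crossed algebra. If $B^H$ is a VOA and $-1\in H'$, then $(B')^{H'}$ is a VOA.
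\end{lemma}

\begin{proof}
Only weights and parity need checking. From $A=S\cdot A^G$ we get $B=S\cdot B^H$. So $B_g$ is generated over $S$ by the degree-$g$ components of vectors in $B^H$, and these are fixed by $g$ and by $\theta^2$. Since $B_g$ is $g$-twisted and $S$ is $\Zb$-graded, $g\theta$ commutes with the action of $S$ on $B_g$. Hence $(g\theta)^2=\id$ on $B_g$, and $g\theta=\id$ if $B^H$ is $\Zb$-graded. The claims about weights follow, because the degree-$g$ component of a vector in $(B')^{H'}$ is fixed by $g$. If $B^H$ is even, then $-1$ acts on $B=S\cdot B^H$ as the parity.
\end{proof}

\section{Simple extensions and isotropic subspaces}

\subsection{The untwisted sector}

\begin{proposition}\label{prop:untw}
Every simple extension $E$ of $R\ot\V(\h)$ has the form $R'\ot\V(\h,\f)$, for a unique isotropic subspace $\f$ and a simple extension $R'$ of $R$. An automorphism of $E$ which fixes $R$ and restricts to $g\in Sp(\h)$ on $\V(\h)$ preserves $\f$ and both factors, and acts on $\V(\h,\f)$ through $g$.
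\end{proposition}

\begin{proof}
Let $C\subset E$ be the commutant of $R$. It is an extension of $\V(\h)$.

\smallskip\noindent
\emph{Step 1: $C$ is simple.}
Since $E$ is semi-simple over $R$, there is an $(R\ot C)$-linear projection onto the isotypic component $R\ot C$. Let $J$ be a non-zero ideal of $C$. The vectors $j_nx$ with $j\in J$ and $x\in E$ span an ideal of $E$, hence all of $E$. Projecting gives $R\ot C\subset R\ot J$, so $J=C$.

\smallskip\noindent
\emph{Step 2: the ground states of $C$.}
Let $D\subset C$ be the common kernel of the $a_n$ with $a\in\h$, $n>0$. By Lemma \ref{lem:fock}, $C$ is obtained from $D$ by applying negative modes. By \eqref{eq:L}, $L_0$ is nilpotent on $D$, hence zero. So $C$ has non-negative weights and $D$ is its weight-zero space. Consequently $D$ is a finite-dimensional super-commutative algebra under $x_{-1}y$. The zero modes $a_0$ act on it by anti-commuting odd derivations.

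Let $I\subset D$ be an ideal stable under the $a_0$. Write $o(v)$ for the weight-preserving mode of $v\in C$. By the formula for normally ordered products, $o(a_{-n}v)$ acts on $D$ as a multiple of $o(v)\,a_0$. By induction, $I$ is stable under all $o(v)$. Hence the ideal of $C$ generated by $I$ meets $D$ in $I$, and so $I=0$ or $I=D$.

Choose an algebra map $\varepsilon:D\to\Cb$, and let $t_j$ be the odd coordinates dual to the basis $\alpha^j$. The map
\[
D\longrightarrow\ext\h^*\ ,\qquad x\longmapsto(\id\ot\varepsilon)\exp\Big(\sum_jt_j\,\alpha^j_0\Big)x
\]
is an algebra homomorphism which turns $\alpha^j_0$ into $\partial/\partial t_j$. Its kernel is a proper stable ideal, so we may regard $D$ as a subalgebra of $\ext\h^*$ closed under derivatives.

We claim that $D=\ext Q$, where $Q=D\cap\h^*$. Otherwise, take $x\in D\setminus\ext Q$ of least degree. All derivatives of $x$ lie in $\ext Q$. In coordinates adapted to $Q$, this forces $x$ to be an element of $\ext Q$ plus a linear term. The linear term then lies in $D\cap\h^*=Q$, a contradiction.

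\smallskip\noindent
\emph{Step 3: $C=\V(\h,\f)$.}
The symplectic form identifies $Q$ with a subspace $\f\subset\h$. Thus $D$ is generated by odd vectors $\xi^u$, $u\in\f$, with $a_0\xi^u=(a,u)\one$. By \eqref{eq:L}, $L_{-1}\xi^u=u$. The zero mode of a derivative vanishes, so $(u,v)\one=u_0\xi^v=0$ for $u,v\in\f$, and $\f$ is isotropic. The remaining relations in \eqref{eq:xi} hold because $C$ has no negative weights. We get a surjection $\V(\h,\f)\to C$, which is injective since $\V(\h,\f)$ is simple.

\smallskip\noindent
\emph{Step 4: $E$ is a tensor product.}
By Lemma \ref{lem:fock}, $E=\Omega\ot\V(\h,\f)$, where $R$ and the zero modes of $\kk$ act on $\Omega$. The common kernel $R'\subset\Omega$ of these zero modes is the commutant of $\V(\h,\f)$, and is an extension of $R$. Since $E$ is simple, no two non-zero ideals of $R'$ have zero product. By (C4), $R'$ is simple.

Suppose that $\Omega\neq R'$. As $\ext\kk$ is local, the $R'$-module $\Omega'=\{w\in\Omega\,|\,a_0w\in R'\text{ for all }a\in\kk\}$ is strictly larger than $R'$. So the map
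\[
\Omega'\longrightarrow\kk^*\ot R'\ ,\qquad w\longmapsto(a\mapsto a_0w)
\]
is non-zero. Its image is a submodule of a sum of copies of the simple module $R'$, and hence contains $p\ot\one$ for some $p\neq0$. Since $\Omega'$ is semi-simple over $R$, this vector has a preimage $w$ which is vacuum-like for $R$. Then $w\in C$. But the zero modes of $\kk$ vanish on $C=\V(\h,\f)$, contradicting $p\neq0$. Thus $E=R'\ot\V(\h,\f)$.

Finally, the two factors are commutants, $\f^\perp$ is the set of $a\in\h$ with $a_0=0$ on $E$, and $\xi^u$ is the only odd vector with derivative $u$. This gives uniqueness and the statement about automorphisms.
\end{proof}

\subsection{The twisted sectors}

Let $(H,B)$ be primitive, with support $N$. By Lemma \ref{lem:res} for $H'=1$, the algebra $B_1$ is a simple extension of $S$. So $B_1=R'\ot\V(\h,\f)$, and $\f$ is $H$-stable.

\begin{proposition}\label{prop:tw}
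$N$ acts trivially on $\kk$, and $B_g$ is a simple $g$-twisted $B_1$-module for each $g\in N$.
\end{proposition}

\begin{proof}
We work in the monoidal category of $B_1$-modules in $\Cc$ and write $*$ for its tensor product, which is right exact. Let $g\in N$ and $P=B_g*B_{g^{-1}}$. The multiplication $\mu:P\to B_1$ is surjective. Associativity gives $\mu*\id=\id*\mu$ as maps $P*P\to P$. If $i:K\to P$ is the kernel of $\mu$, then on $K*P$ we have
\[
i\circ(\id_K*\mu)=(\id*\mu)\circ(i*\id)=(\mu*\id)\circ(i*\id)=0\ .
\]
Since $\id_K*\mu$ is surjective, $i=0$. The same applies to $g^{-1}$, so $B_g$ is invertible. By (C2), $B_g*-$ is an equivalence from untwisted to $g$-twisted $B_1$-modules. In particular $B_g$ is simple.

Now compare Loewy lengths, using Lemma \ref{lem:fock}. As $g$ fixes $R$, the $g$-twisted $R'$-modules are $R'$-modules in the category of $R$-modules, and so are semi-simple by (C4). Filtering a $g$-twisted $B_1$-module by products of zero modes of $\kk^g$ therefore gives at most $\dim\kk^g+1$ layers, all semi-simple.

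On the other hand, take the untwisted module with $\Omega=R'\ot\ext\kk$. The product of the zero modes of a basis of $\kk$ is non-zero on it, while each such mode vanishes on semi-simple modules. So its Loewy length is $\dim\kk+1$. An equivalence preserves Loewy length, hence $\kk^g=\kk$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:class}
Isomorphism classes of simple extensions $W$ of $R\ot\V(\h)^G$ correspond bijectively to primitive crossed algebras $(H,B)$, up to isomorphism and conjugation in $G$. For each of these, $B_1=R'\ot\V(\h,\f)$ with $\f$ isotropic and $H$-stable, and the support $N$ acts trivially on $\kk$. Furthermore
\[
B^N=X\ot\V(\kk)\ ,\qquad W\cong\big(X\ot\V(\kk)\big)^{H/N}\ ,
\]
where $X$ is a simple extension of $R\ot\F(\f)^N$ which is stable under $H/N$.
\end{theorem}

\begin{proof}
After Propositions \ref{prop:bij}, \ref{prop:untw} and \ref{prop:tw}, only the last sentence remains. By Lemma \ref{lem:res} and Proposition \ref{prop:bij}, $B^N$ is a simple VOSA. It extends $R\ot\F(\f)^N\ot\V(\kk)$. The zero modes of $\kk$ vanish on the simple modules $B_g$. Lemma \ref{lem:fock}, applied to $\V(\kk)$, then gives $B^N=X\ot\V(\kk)$, where $X$ is the commutant of $\V(\kk)$. This commutant is $H$-stable, and it is simple because $B^N$ is. Finally $W\cong B^H=(B^N)^{H/N}$.
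\end{proof}

Conversely, \eqref{eq:form} contains $R\ot\V(\h)^H$, and so extends $U$. It is simple: a non-zero invariant vector generates $X\ot\V(\kk)$, and averaging over $H/N$ shows that it generates the invariants. This proves Theorem \ref{thm:1} except for its last sentence, which is part of Proposition \ref{prop:hol}.

\section{Classification of holomorphic extensions}

From now on $R=\Cb$, so that $B_1=\V(\h,\f)$.

\subsection{Modules of the extensions}

Let $K\subset GL(\f)$ be finite, with $-1\in K$. For the standard stress tensor, $\F(\f)^K$ is the fixed point algebra of a finite group in the $D_m$ lattice VOA, and so is strongly rational by (C1). All its weak modules are therefore sums of simple modules \cite{ABD}, and each simple module lies in some $P_g$ \cite[Main Thm.\,1]{Mc1}. The $P_g$ satisfy our grading conditions for both stress tensors in \eqref{eq:shift}. Hence $\F(\f)^K$ has the same modules for both, and so does any VOSA which extends it for both.

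\begin{proposition}\label{prop:hol}
In Theorem \ref{thm:class}, $X$ is holomorphic. The extension $W$ is holomorphic if and only if $\f$ is Lagrangian and $N=H$. If $W$ is a VOA, this is also equivalent to $W$ being its only simple module, up to parity.
\end{proposition}

\begin{proof}
First suppose that $N=H$. We show that every non-zero $W$-module $M$ has a non-zero vacuum-like vector. The square-zero extension $W\oplus M$ is a commutative algebra in $\Cc$. Its crossed algebra is $A\oplus\tilde M$, where $\tilde M=S\bt M$. Write $B=eA$ as before. The $B$-module $e\tilde M$ is non-zero, and by Lemma \ref{lem:central} it lives in degrees in $H$. Since $B_gB_{g^{-1}}=B_1$ for all $g\in H$, its degree-one part is non-zero. This part is an untwisted $\V(\h)$-module, so by Lemma \ref{lem:fock} it contains a vacuum-like vector $m\neq0$ of definite parity. Lemma \ref{lem:central} gives $(m-gm)B_g=0$. Multiplying by $B_{g^{-1}}$, we get $m=gm$ for all $g\in H$. Then $\sum_{x\in G/H}xm$ is a non-zero vacuum-like vector in $\tilde M^G=M$.

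In general, apply this to $B^N=X\ot\V(\kk)$ and the module $M\ot\V(\kk)$, for a non-zero $X$-module $M$. A vacuum-like vector lies in $M\ot\one$, so $M$ has one too. Every $X$-module is semi-simple over $\F(\f)^{\pm N}$, so vacuum-like vectors lift along surjections. The submodule of $M$ generated by all vacuum-like vectors therefore has zero quotient. Thus $M$ is a sum of copies of $X$ and $\Pi X$, and $X$ is holomorphic.

If $\kk=0$ and $N=H$, then $W=X$. If $N\neq H$, then $H/N$ acts non-trivially on $B^N$, because $\V(\h)$ contains all tensor powers of $\h$ and hence all irreducible representations of $H$. A non-trivial isotypic component of $B^N$ is a $W$-module without vacuum-like vectors, so it has a simple submodule different from $W$ and $\Pi W$. If $N=H$ and $\kk\neq0$, then $W=X\ot\V(\kk)$ is not purely even, and it has non-semi-simple modules.
\end{proof}

\subsection{Orbifolds of the lattice theory}

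Let $\f$ be Lagrangian. The parity-twisted module $P_{-1}$ of $\F(\f)$ has momenta $\Zb^r+\lambda$. Up to scale, it has a unique vector of lowest weight, $\tau=v_{-\lambda}$. For $r\in8\Zb$, the VOA $Y_\f$ is the sum of $\F(\f)_\ev$ and the module generated by $\tau$. Its lattice is $D_r^+=D_r\cup(D_r+\lambda)$. The $\mathfrak{sl}(\f)$-currents generate an action of $SL(\f)$ on $Y_\f$ which fixes $\tau$. The element $-1$ acts trivially, since it also fixes $\F(\f)_\ev$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $W=B^H$ be a holomorphic VOA. By Proposition \ref{prop:hol}, $\f$ is Lagrangian and $N=H$. Since $\V(\h)^H\subset W$ is purely even, $H$ and $\pm H$ have the same fixed points, so $-1\in H$.

Let $g\in H$, and choose a basis of $\f$ in which $g$ is diagonal. Put $K=\langle g,-1\rangle$. By Lemma \ref{lem:res} and Proposition \ref{prop:hol},
\[
W_K=\Big(\bigoplus_{h\in K}B_h\Big)^K
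\]
is a holomorphic VOA. It contains the Heisenberg algebra of rank $r$. Each Fock space occurs at most once, because the $B_h$ are the $P_h$ up to parity, and their momenta lie in different cosets of $\Zb^r$ in $\Qb^r$. Being simple, $W_K$ is therefore the VOA of an even lattice $\Lambda$ \cite{LX}. Being holomorphic, it has $\Lambda=\Lambda^*$ \cite{Do}. The weights \eqref{eq:shift} are integers, so $(\lambda,\Lambda)\subset\Zb$, that is,
\[
\lambda\in\Lambda\ .
\]
This has three consequences. Firstly, $(\lambda,\lambda)=r/4$ is even, so $r\in8\Zb$. Secondly, $g$ fixes $v_{2\lambda}\in\F(\f)$, so $g$ has determinant one on $\f$. Thirdly, $g$ fixes $\tau\in B_{-1}$.

For $g=1$ we get $W_{\{\pm1\}}=Y_\f$. The group $H$ acts on it through $SL(\f)$, since both actions agree on $\F(\f)_\ev$ and fix $\tau$. Put $L=H/\{\pm1\}$. The part of $W$ in degrees $\pm1$ is $Y_\f^L$. The rest lies in $g$-twisted modules with $g\neq\pm1$, and so has no constituent in common with $Y_\f$. Each graded component of a vector in $W$ lies in some $W_K$, so $W$ is also $\Zb$-graded for the standard stress tensor. It has the same modules for both stress tensors. Thus $W$ is an orbifold of $Y_\f$ by $L$.

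Conversely, let $r\in8\Zb$ and let $W$ be such an orbifold. As a $Y_\f^L$-module it is a finite sum of submodules of twisted $Y_\f$-modules. Each $g\in H$ is conjugate in $SL(\f)$ to $e^{2\pi ix_0}$ with $(\lambda,x)=0$. The corresponding twisted module has momenta $D_r^+\pm x$, on which $\lambda$ takes integer values. So $W$ remains a holomorphic VOA after the shift \eqref{eq:shift}, and it extends $\F(\f)^H\supset\V(\h)^G$. Its untwisted part is $\F(\f)^H$, which determines $(H,\f)$ up to conjugation. The choice $H=\{\pm1\}$ is always possible, which gives existence.
\end{proof}

\subsection{Consequences and examples}

Write $\V_{\Lambda,\nu}$ for the VOA of an even lattice $\Lambda$ with stress tensor $T^{\mathrm{st}}-\nu_{-2}\one$, where $\nu\in\Lambda$.

\begin{proof}[Proof of Corollary \ref{cor}]
1.\ For a VOA we have $H=\{\pm1\}$. If $N=1$, then $W=\V(\h,\f)_\ev$, which is not holomorphic by Proposition \ref{prop:hol}. If $N=H$, then $-1$ acts trivially on $\kk$, so $\kk=0$. Then $W$ is holomorphic, and Theorem \ref{thm:2} gives $r\in8\Zb$ and $W=Y_\f$.

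\smallskip\noindent
2.\ Fix $H$, $N$ and $\f$. Each $B_g$, $g\in N$, is $P_g$ or $\Pi P_g$. The products $B_g*B_h\to B_{gh}$ are isomorphisms of simple modules, so two multiplications differ by a $2$-cocycle on $N$, and $H^2(N,\Cb^\times)$ is finite. Two $H$-actions on the same algebra differ by a map $H\to\mathrm{Hom}(N,\Cb^\times)$. This leaves finitely many $B$.

To vary $\f$, regard $W$ as an extension of $\V(\h)^{\pm H}$. Its untwisted part is still $\V(\h,\f)^H$. The centraliser of $H$ in $Sp(\h)$ acts on such extensions without changing the underlying VOSAs. It has finitely many orbits on $H$-stable isotropic subspaces, because the $H$-module $\f$ determines the $H$-module $\kk$, and isomorphic symplectic $H$-modules are isometric.

\smallskip\noindent
3.\ Let $\Lambda$ be even and self-dual of rank $r$, and let $\nu\in\Lambda$ have norm $r/4$. All such lattices are rationally equivalent to $D_r^+$. By Witt's theorem we may assume $\Lambda\subset\Qb^r$ and $\nu=\lambda$. Let $G$ be the diagonal group $\mathrm{Hom}(\Zb^r/(\Lambda\cap D_r),\Cb^\times)$. Then $\V(\h)^G\subset\V_{\Lambda\cap D_r}\subset\V_{\Lambda,\nu}$, so every such $\V_{\Lambda,\nu}$ occurs.

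Conversely, let $W$ be as in Theorem \ref{thm:2}, with $r=8$ or $16$. For the standard stress tensor, $W$ is strongly rational and holomorphic of central charge $r$. By \cite{DM1} it is the lattice VOA of $\Lambda=E_8$, $E_8^2$ or $D_{16}^+$. The current $\lambda$ acts semi-simply with integer eigenvalues, so it is conjugate to some $\nu\in\Lambda$ of norm $r/4$. Hence $W\cong\V_{\Lambda,\nu}$.

The VOA $\V_{\Lambda,\nu}$ determines the pair $(\Lambda,\nu)$. Indeed, its automorphism group is algebraic \cite{DG}. An automorphism commuting with the torus $\mathrm{Hom}(\Lambda,\Cb^\times)$ rescales the generators $v_x$, so this torus is maximal. Its character group is $\Lambda$, and the lowest weight in the $x$-eigenspace is $\frac12(x,x)+(\nu,x)$.

It remains to count orbits. The roots of $E_8$ form one orbit. The vectors of norm $4$ form two orbits in $E_8^2$, with norms $4+0$ and $2+2$. They form three orbits in $D_{16}^+$, represented by $(2,0^{15})$, $(1^4,0^{12})$ and $(\frac12,\dots,\frac12)$.
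\end{proof}

\begin{remark}\label{rem:24}
Let $r=24$ and $\Lambda=(D_8^+)^3=E_8^3$. Let $g$ exchange the first two tensor factors of $\V_\Lambda$ and act on the third as $e^{2\pi ix_0}$, where $x=(\frac12,\frac12,\frac12,\frac12,0,0,0,0)$. The $g$-twisted module has lowest standard weight $\frac12+\frac12=1$, so the $\Zb_2$-orbifold $W$ exists \cite{EMS}. The current $\lambda$ acts on $W$ with integer eigenvalues. Hence $W$ is a holomorphic extension of $\V(\h)^G$, where $G\subset GL(\f)$ is generated by a lift of $g$ and the signs on the three blocks. The twisted ground states are singlets for the diagonal $E_8$. So the standard weight-one Lie algebra of $W$ has an ideal $E_8$ at level two, and is not that of a lattice VOA.
\end{remark}

\begin{remark}\label{rem:inf}
Let $G=Sp(\h)$ and split $\h=\h'\oplus\Cb^2$. The $SL_2$-invariants in $\V(\Cb^2)$ form the universal Virasoro VOA of central charge $-2$ \cite{CL}. So $\V(\h')\ot X$ extends $\V(\h)^G$ for every VOA $X$ of central charge $-2$, and Q1 contains the classification of all simple VOAs with this central charge.

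Now let $r\in4\Zb$. Take any $n\ge r$ with $n+2r\in24\Zb$, and a vector $\nu$ of norm $(n+2r)/12$ in $\Lambda=E_8^{n/8}$. Choose an orthonormal basis in which the first $r-1$ coordinates of $\nu$ equal $\frac12$. The first $r-1$ free bosons contain $\V(\h')^{Sp(\h')}$, and the remaining ones have shifted central charge $-2$. Thus $\V_{\Lambda,\nu}$ extends $\V(\h)^G$. This gives infinitely many holomorphic extensions, also when $r\equiv4\bmod8$.
\end{remark}

\end{document}
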